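\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\CS}{CS}
\DeclareMathOperator{\CCS}{CCS}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\pr}{pr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title{Thom forms, Adams operations\\ and flat vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

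\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the $\bC/\bQ$ Riemann--Roch--Grothendieck formula
for flat vector bundles, due to Bismut--Lott, Bismut and Ma--Zhang. A gauge
transformation built from de Rham's regularizing operators turns a flat twist
into a smoothing operator, whose traces are integrals of Thom forms. This
reduces the formula to trivial coefficients, where it follows by computing the
second Adams operation in two ways. The proof uses no heat kernel asymptotics,
$\eta$-invariants or algebraic $K$-theory.
\end{abstract}

\section{Introduction}\label{s1}

Let $F$ be a complex vector bundle with a flat connection $\nabla^F$ on a
compact manifold $M$. Some multiple $qF$ is trivial, and a trivialization gives
a second flat connection $\nabla_0$ on it. The Cheeger--Chern--Simons character
of $F$ modulo $\bQ$ (cf.\ \cite{CS}) is
\begin{equation}\label{1.1}
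\CCS(F)=\frac1q\,[\CS(\nabla_0,q\nabla^F)]\in H^{\rm odd}(M,\bC/\bQ).
\end{equation}
We write $\CCS_j$ for its component of degree $2j-1$. For a $\bZ$-graded flat
bundle, $\CCS$ denotes the alternating sum over the degrees.

Suppose that $\pi:M\to B$ is a smooth fiber bundle with compact base and closed
fiber $Z$. The Euler class $e(TZ)$ of the vertical tangent bundle has
coefficients in the orientation line of $TZ$, so no orientation is needed to
integrate it along the fibers. The groups $H^k(Z,F|_Z)$ form a graded flat
bundle $H(Z,F|_Z)$ over $B$. Our purpose is to give a simple proof of the
following result, which is \cite[Theorem 1.1]{MZ}.

\begin{thm}\label{main}
In $H^{\rm odd}(B,\bC/\bQ)$ one has
\begin{equation}\label{1.2}
\int_Z e(TZ)\CCS(F)=\sum_{k=0}^{\dim Z}(-1)^k\CCS(H^k(Z,F|_Z)).
\end{equation}
In particular, for the trivial line bundle,
\begin{equation}\label{1.3}
\sum_{k=0}^{\dim Z}(-1)^k\CCS(H^k(Z,\bC))=0.
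\end{equation}
\end{thm}

The imaginary part of \eqref{1.2} is due to Bismut and Lott \cite{BL}. Bismut
\cite{B} obtained the real part for oriented fibers. Ma and Zhang \cite{MZ}
proved the full statement from adiabatic limits of $\eta$-invariants, using
\cite{B} for \eqref{1.3} when $\dim Z$ is even. Ho \cite{H1,H2} derived the real
part from the local index theorem for families, without adiabatic limits. On
the topological side, Dwyer, Weiss and Williams \cite{DWW} proved a stronger
identity in algebraic $K$-theory, which Raptis and Steimle \cite{RS1,RS2}
reproved from the homotopy type of cobordism categories. To our knowledge,
every earlier proof passes through local index theory or through Waldhausen's
$K$-theory of spaces.

The proof below needs neither. It treats the real and imaginary parts, and
fibers of all dimensions, together. As in \cite{MZ}, we first prove the
relative formula
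\begin{equation}\label{1.4}
\CCS(H(Z,F|_Z))-\rk(F)\CCS(H(Z,\bC))=\int_Ze(TZ)\CCS(F)
\end{equation}
and then \eqref{1.3}, but both steps are carried out differently.

For \eqref{1.4} we may assume that $\nabla^F=d+\theta$. Averaging differential
forms against a Thom form of $TZ$ gives a smoothing operator $P$ and a small
operator $G$ with $1-P=[d,G]$. The operator $1+\theta G$ conjugates $d+\theta$
to a smoothing perturbation of $d$, and the left side of \eqref{1.4} is given by
the supertraces of the odd powers of this perturbation. These supertraces are
sums of integrals of smooth forms. When the support of the Thom form shrinks,
every term containing $G$ disappears, and the remaining term gives the Euler
class.

For \eqref{1.3} we let $\bZ/2$ act on $M\times_BM$ by exchanging the factors,
and consider the difference between the classes $\CCS_j$ of the invariant and
anti-invariant cohomology. By the K\"unneth formula it equals
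$2^j\CCS_j(H(Z,\bC))$. By \eqref{1.4} only the diagonal contributes to it, so it
also equals $\CCS_j(H(Z,\bC))$. Thus \eqref{1.3} is a formal consequence of
\eqref{1.4}. The difficulty of proving the real part of \eqref{1.3} separately
is remarked on in \cite[\S1]{H2}.

Apart from basic algebraic topology and Chern--Weil theory, the only result we
quote is the Hodge theorem with smooth dependence on parameters. Our argument
is cohomological: it does not produce the torsion forms of \cite{BL,MZ} or the
$K$-theoretic statement of \cite{DWW}.

Several of the ideas have a history. The operators $P$ and $G$ are a fiberwise
version of de Rham's \cite{dR}, and the conjugation is a form of the
homological perturbation lemma (cf.\ \cite{Cr}). Toledo and Tong \cite{TT}
proved a Riemann--Roch theorem from a parametrix near the diagonal. The
rescaling is that of Connes' tangent groupoid \cite{Co}, and cancellation by an
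involution is familiar from Kontsevich's graph integrals \cite{K}. Adams
operations were described through permutations of tensor factors by Atiyah
\cite{A}, and Nori \cite{N} localized them on the diagonal to prove the
Hirzebruch--Riemann--Roch theorem. Naef and Stoll \cite{NS} recently proved a
vanishing theorem for higher traces of manifold bundles which is close in
spirit to Theorem \ref{limit}; their proof takes \cite{DWW} as an input.

Section \ref{s2} contains the finite dimensional facts that we need.
Section \ref{s3} treats fibrations and proves Theorem \ref{main}.

\section{Chern--Simons forms and flat superconnections}\label{s2}

This section concerns bundles of finite rank over a compact manifold $B$. In
Section \ref{s2.1} we extend \eqref{1.1} to superconnections. In Section
\ref{s2.2} we show that, for a flat superconnection, the result depends only on
the cohomology; this is a variant of results in \cite[\S2]{BL} and
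\cite[\S2]{MZ}, and we prove it directly. Section \ref{s2.3} computes the second
Adams operation.

Throughout, forms are complex valued, brackets are supercommutators, and the
Koszul sign rule is in force. We use freely that $H^*(B,\bC/\bQ)$ is a
$\bQ$-vector space.

\subsection{Superconnections and the Cheeger--Chern--Simons character}
\label{s2.1}

Let $V=\bigoplus_kV^k$ be a $\bZ$-graded vector bundle. All our
superconnections have total degree one. Thus $a=v+\nabla+a_2+a_3+\cdots$, where
$v$ is a bundle map of degree one, $\nabla$ is a connection preserving the
grading, and $a_r$ is an $r$-form with values in endomorphisms of degree $1-r$.
For two superconnections $a$ and $a'=a+\vartheta$, put
\begin{equation}\label{2.1}
\CS(a,a')=\sum_{j\ge1}\frac1{(j-1)!}\Big(\frac{\sqrt{-1}}{2\pi}\Big)^{j}
\int_0^1\str\big[\vartheta\,(a+t\vartheta)^{2j-2}\big]\,dt .
\end{equation}
The $j$-th summand is a form of degree $2j-1$. By Chern--Weil theory
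\cite{Q}, \cite[\S1.5]{BGV}, the form $\CS(a,a')+\CS(a',a'')-\CS(a,a'')$ is
exact. If $a$ and $a'$ are flat, then
$(a+t\vartheta)^2=(t^2-t)\vartheta^2$, and so
\begin{equation}\label{2.2}
\CS(a,a')=\sum_{j\ge1}c_j\str[\vartheta^{2j-1}],\qquad
c_j=(-1)^{j-1}\frac{(j-1)!}{(2j-1)!}\Big(\frac{\sqrt{-1}}{2\pi}\Big)^{j}.
\end{equation}

Call a bundle \emph{rationally trivial} if some multiple of it is trivial. We
recall the two facts on which the definition \eqref{1.1} rests. First, a bundle
is rationally trivial if and only if its Chern character equals its rank
\cite{AH}; in particular flat bundles are rationally trivial. Second, the
Chern--Simons form of two trivial connections belongs to the space
$\Omega_\bQ^{\rm odd}(B)$ of closed forms with rational periods, since it is the
integral over $S^1$ of a Chern character form on $B\times S^1$.

Suppose that every $V^k$ is rationally trivial. Choose $q$ and a trivial
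connection $\nabla_0$ on $qV$ preserving the grading, and set
\[
\cs(V,a)=\frac1q\CS(\nabla_0,qa)\in
\Omega^{\rm odd}(B)/\Omega_\bQ^{\rm odd}(B).
\]
This is independent of the choices, is additive in direct sums, and satisfies
\begin{equation}\label{2.3}
\cs(V,a')-\cs(V,a)=\CS(a,a').
\end{equation}
The quotient contains $H^{\rm odd}(B,\bC/\bQ)$ as the classes of closed forms,
and $\cs$ equals $\CCS$ on graded flat bundles.

\begin{lemma}\label{triangular}
Suppose that $a$ preserves a finite filtration of $V$ by graded subbundles.
Split the filtration, and let $\bar a$ be the direct sum of the
superconnections induced on the successive quotients. Then $\CS(\bar a,a)=0$.
\end{lemma}

\begin{proof}
In \eqref{2.1}, $\vartheta=a-\bar a$ is strictly triangular and
$(\bar a+t\vartheta)^2$ is triangular.
\end{proof}

In particular $\CCS$ is additive in exact sequences of flat bundles. We
identify flat bundles with local systems. Call a complex $\cC$ of sheaves on
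$B$ \emph{admissible} if its cohomology sheaves are local systems of finite
rank, almost all zero, and put
\[
\CCS(\cC)=\sum_k(-1)^k\CCS(\mathcal H^k(\cC)).
\]
If two terms of a short exact sequence of complexes are admissible, the long
exact sequence shows that so is the third, and that $\CCS$ is additive.

\subsection{Flat superconnections and their cohomology}\label{s2.2}

\begin{defn}\label{finitecomplex}
A \emph{finite complex} $(\cV,a)$ is the sheaf $\cV$ of forms on $B$ with values
in a graded bundle $V$ of finite rank, with every $V^k$ rationally trivial,
together with a superconnection $a$ such that $a^2=0$.
\end{defn}

\begin{prop}\label{finite}
A finite complex is admissible, and $\CCS(\cV,a)=\cs(V,a)$. Consequently, if
$a$ and $a+\vartheta$ are both flat, then $\str[\vartheta^{2j-1}]$ is closed and
\begin{equation}\label{2.4}
\CCS_j(\cV,a+\vartheta)-\CCS_j(\cV,a)=c_j\big[\str[\vartheta^{2j-1}]\big].
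\end{equation}
\end{prop}

\begin{proof}
Flatness gives $v^2=0$ and $[\nabla,v]=0$. Hence the image $I^k$ and the kernel
$N^k$ of $v$ in $V^k$ are subbundles preserved by $\nabla$. Since $a_r$ lowers
the degree in $V$ for $r\ge2$, the superconnection $a$ preserves the filtration
\[
\cdots\subset V^{<k}\oplus I^k\subset V^{<k}\oplus N^k\subset
V^{<k+1}\oplus I^{k+1}\subset\cdots .
\]
The successive quotients are
\[
H^k=N^k/I^k,\qquad C^k=(V^k/N^k)\oplus I^{k+1}.
\]
On $H^k$ the induced superconnection is a flat connection. On $C^k$ it is
$\nabla+v+a_2$, where $v$ is a parallel isomorphism between the two summands.
So the complex of forms with values in $C^k$ is acyclic, as one sees by
filtering by form degree. By the Poincar\'e lemma and additivity, $(\cV,a)$ is
admissible and
\[
\CCS(\cV,a)=\sum_k(-1)^k\CCS(H^k).
\]

Since $V^k\cong I^k\oplus H^k\oplus I^{k+1}$, induction on $k$ shows that all
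these bundles are rationally trivial. By Lemma \ref{triangular}, it remains to
see that $\cs$ vanishes on $C^k$. There $\vartheta=v+a_2$ is off-diagonal, and
flatness gives $[\nabla,\vartheta]=0$. Hence $(\nabla+t\vartheta)^2$ is diagonal,
and $\CS(\nabla,\nabla+\vartheta)=0$ by \eqref{2.1}. Finally $\cs(C^k,\nabla)=0$,
because the two summands are isomorphic bundles with connection and have
opposite parities.

The last assertion follows from \eqref{2.2} and \eqref{2.3}.
\end{proof}

\subsection{The square of a flat bundle}\label{s2.3}

For a graded flat bundle $H$, let $(H\otimes H)^\pm$ be the eigenbundles of the
involution $x\otimes y\mapsto(-1)^{|x||y|}y\otimes x$.

\begin{lemma}\label{adams}
For every $j\ge1$,
\[
\CCS_j\big((H\otimes H)^+\big)-\CCS_j\big((H\otimes H)^-\big)=2^j\CCS_j(H).
\]
\end{lemma}

\begin{proof}
The left side is additive in $H$, since the cross terms of a direct sum
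contribute equally to both eigenbundles. Shifting the degree of $H$ by one
changes the sign of both sides. So we may assume that $H$ lies in degree zero
and, after passing to a multiple, that it is trivial with connection
$d+\theta$. Let $R$ be the curvature of $d+t\theta$ and let $\sigma$ be the
involution. From $\tr[\sigma(X\otimes Y)]=\tr[XY]$ we get
\[
\tr\big[\sigma\,(\theta\otimes1+1\otimes\theta)
(R\otimes1+1\otimes R)^{j-1}\big]=2^j\tr[\theta R^{j-1}].
\]
Integrating over $t$ and using \eqref{2.1} proves the lemma.
\end{proof}

\section{Parametrices and a Riemann--Roch formula}\label{s3}

We now turn to the fibration $\pi:M\to B$ and put $n=\dim Z$. Section
\ref{s3.1} fixes a class of operators on the de Rham complex. In Section
\ref{s3.2} we attach odd forms on $B$ to a parametrix of $d$ and state two
theorems about them, which together give \eqref{1.4}. They are proved in
Sections \ref{s3.3} and \ref{s3.4}. In Section \ref{s3.5} we deduce Theorem
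\ref{main}.

Treating components separately, we may assume that $F$ has constant rank
$\ell$. Since \eqref{1.4} is additive in $F$, it suffices to prove it for a
multiple of $F$. So in Sections \ref{s3.1}--\ref{s3.4} we take
\[
F=M\times\bC^\ell,\qquad\nabla^F=d+\theta,\qquad d\theta+\theta^2=0 .
\]
By \eqref{2.2}, $\CCS_j(F)$ is then represented by $c_j\tr[\theta^{2j-1}]$.

\subsection{Operators on the de Rham complex of a fibration}\label{s3.1}

Let $\cE=\Omega(M)\otimes\bC^\ell$, regarded as a graded module over $\Omega(B)$
and also as a sheaf on $B$. The cohomology sheaves of $(\cE,d+\theta)$ are the
local systems $R^k\pi_*F$, that is, the flat bundles $H^k(Z,F|_Z)$. Those of
$(\cE,d)$ are $H^k(Z,\bC)\otimes\bC^\ell$.

For a submersion $f$ with fibers of dimension $r$, we place the orientation
line $o_f$ of the fibers in degree $-r$. Then integration along the fibers,
$f_*$, has degree zero on $o_f$-valued forms, and so do Thom forms. The
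projection formula, base change and Fubini's theorem hold with Koszul signs
only. For even $r$ the shift changes no sign.

An \emph{operator} is a continuous endomorphism $T$ of the Fr\'echet space $\cE$
which is $\Omega(B)$-linear in the graded sense. It acts fiber by fiber, and in
particular it is a map of sheaves on $B$. Multiplication by $\theta$ is an
operator, and if $T$ is an operator then so is $[d,T]$. We fix Riemannian
metrics, write $|\cdot|$ for the supremum norm of a form, and write
$\|T\|\le\infty$ for the corresponding operator norm.

An operator $K$ is \emph{smoothing} if
\[
K\omega=\pr_{1*}(\kappa\wedge\pr_2^*\omega)
\]
for a smooth form $\kappa$ on $M\times_BM$ with values in
$\End(\bC^\ell)\otimes o_{\pr_1}$. This form, the kernel of $K$, is determined by
$K$, and the kernel of $[d,K]$ is $d\kappa$. With $\Delta$ the diagonal map, put
\[
|K|=|\kappa|,\qquad\Str K=\pi_*\tr[\Delta^*\kappa]\in\Omega(B).
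\]
For any operator $T$, the product $TK$ is smoothing; its kernel is obtained by
applying $T$ to $\kappa$ in the first variable. Hence
\begin{equation}\label{3.1}
\|K\|\le C|K|,\qquad|\Str[TK]|\le C\,\|T\|\,|K|,
\end{equation}
with $C$ independent of $T$ and $K$.

Let $\cV$ be a finite complex. We say that an $\Omega(B)$-linear map
$p:\cE\to\cV$ of degree zero \emph{has a smooth kernel} if, in local homogeneous
frames $(e_\nu)$ of $V$, it has the form
$p\omega=\sum_\nu e_\nu\,\pi_*(\beta_\nu\wedge\omega)$ with smooth forms
$\beta_\nu$. If $w:\cV\to\cE$ is $\Omega(B)$-linear, then $wp$ has the kernel
$\sum_\nu\pr_1^*(we_\nu)\wedge\pr_2^*\beta_\nu$, and therefore
\begin{equation}\label{3.2}
\Str[wp]=\str[pw].
\end{equation}

To invert operators on smooth forms we use the following notion. An operator is
\emph{tame} if it has finite norm, and so do all its iterated commutators with
Lie derivatives $\cL_X$ along vector fields $X$ on $M$ that project to $B$. Tame
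operators form an algebra. It contains $\theta$, and it contains the smoothing
operators, since $[\cL_X,K]$ has the kernel $\cL_{(X,X)}\kappa$.

\begin{lemma}\label{neumann}
If $T$ is tame and $\|T\|<1$, then $\sum_{m\ge0}(-T)^m$ is a tame operator,
inverse to $1+T$.
\end{lemma}

\begin{proof}
By the Leibniz rule, a given $r$-fold commutator of $T^m$ has norm
$O(m^r\|T\|^{m-r})$. Projectable vector fields span $TM$, so the series
converges in the $C^\infty$ topology on every smooth form, and its sum is tame.
\end{proof}

\subsection{The odd forms of a parametrix}\label{s3.2}

\begin{defn}\label{parametrix}
A \emph{parametrix} is a tame operator $G$ of degree $-1$ such that
$\|\theta G\|<1$ and $P=1-[d,G]$ is smoothing. For a parametrix $G$ we put
\begin{equation}\label{3.3}
u=(1+\theta G)^{-1}\theta,\qquad
\Theta_j(G)=c_j\Str\big[(uP)^{2j-1}\big]\in\Omega^{2j-1}(B).
\end{equation}
\end{defn}

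By \eqref{3.1}, the form $\Theta_j(G)$ varies continuously in the supremum norm
when parametrices are given the distance
\begin{equation}\label{3.4}
\|G-G'\|+|P-P'|.
\end{equation}

Our basic example is the following. Let $\rho:TZ\to M$ be the projection,
$D\subset TZ$ the open unit disc bundle, and $\exp$ the exponential map of the
fibers. Choose a Thom form $\Phi$, that is, a closed $o_\rho$-valued $n$-form
with compact support in $D$ and $\rho_*\Phi=1$. Its restriction to the zero
section represents $e(TZ)$. For $\eps>0$ smaller than the injectivity radii of
the fibers, define $h:[0,1]\times D\to M$ by
$h(t,\xi)=h_t(\xi)=\exp(\eps t\xi)$, and put
\begin{equation}\label{3.5}
P_\eps\omega=\rho_*(\Phi\wedge h_1^*\omega),\qquad
G_\eps\omega=-\rho_*\Big(\Phi\wedge\int_0^1(i_{\partial_t}h^*\omega)\,dt\Big).
\end{equation}
These are operators because $\pi h=\pi\rho$. Since $h_0=\rho$, the homotopy
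formula gives $1-P_\eps=[d,G_\eps]$.

\begin{lemma}\label{derham}
For small $\eps$, $G_\eps$ is a parametrix, and with $C$ independent of $\eps$,
\begin{equation}\label{3.6}
\|G_\eps\|\le C\eps,\qquad\|P_\eps\|\le C,\qquad|P_\eps|\le C\eps^{-n}.
\end{equation}
\end{lemma}

\begin{proof}
The first derivatives of $h$ are bounded uniformly in $\eps$, and
$\partial_th=O(\eps)$. This gives the first two estimates. The kernel of
$P_\eps$ is supported near the diagonal, where it is the pullback of $\Phi$ by
\begin{equation}\label{3.7}
(x,y)\longmapsto\eps^{-1}\exp_x^{-1}(y).
\end{equation}
So $P_\eps$ is smoothing. The third estimate holds because $\Phi$ is an $n$-form
and \eqref{3.7} has derivative $O(\eps^{-1})$ on the support of the kernel.

It remains to see that $G_\eps$ is tame. It has the form
$T_\alpha\omega=f_*(\alpha\wedge h^*\omega)$, where $f:[0,1]\times D\to M$ is the
projection and $\alpha$ is a smooth form with compact support. Every such
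$T_\alpha$ has finite norm. Let $X$ be projectable. For $t>0$, pull back the
vector field $(X,X)$ by the open embedding $(\rho,h_t):D\to M\times_BM$. This
gives a vector field $\widetilde X$ on $(0,1]\times D$, tangent to the slices
$\{t\}\times D$, which is related to $X$ by both $f$ and $h$. It extends
smoothly to $t=0$. Indeed, in local exponential coordinates
$(X,X)=X(x)\partial_x+Y(x,\xi)\partial_\xi$ with $Y(x,0)=0$, and so
\[
\widetilde X=X(x)\partial_x+(\eps t)^{-1}Y(x,\eps t\xi)\partial_\xi .
\]
Hence $[\cL_X,T_\alpha]=T_{\cL_{\widetilde X}\alpha}$, and tameness follows by
induction.
\end{proof}

The next two theorems compute the class of $\Theta_j$ in two ways.

\begin{thm}\label{class}
For every parametrix $G$ the form $\Theta_j(G)$ is closed. Its class in
$H^{2j-1}(B,\bC)$ does not depend on $G$, and it reduces modulo $\bQ$ to
\begin{equation}\label{3.8}
\CCS_j(H(Z,F|_Z))-\ell\,\CCS_j(H(Z,\bC)).
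\end{equation}
\end{thm}

\begin{thm}\label{limit}
There is a closed form $\gamma_j$ on $M$ representing $e(TZ)$ such that,
uniformly on $B$,
\[
\lim_{\eps\to0}\Theta_j(G_\eps)=
c_j\,\pi_*\big(\tr[\theta^{2j-1}]\wedge\gamma_j\big).
\]
\end{thm}

Integrals over smooth cycles are preserved by uniform limits, so we obtain:

\begin{cor}\label{relative}
Formula \eqref{1.4} holds for every smooth fiber bundle with compact base and
closed fiber, and every flat bundle $F$ on its total space.
\end{cor}

\subsection{A proof of Theorem \ref{class}}\label{s3.3}

Call a parametrix \emph{finite} if $P=\iota p$, where $(\cV,a)$ is a finite
complex,
\[
(\cE,d)\xrightarrow{\ p\ }(\cV,a)\xrightarrow{\ \iota\ }(\cE,d)
\]
are $\Omega(B)$-linear chain maps of degree zero, and $p$ has a smooth kernel.

\begin{lemma}\label{gauge}
Theorem \ref{class} holds for finite parametrices.
\end{lemma}

\begin{proof}
Put $g=1+\theta G$. From $[d,\theta]=-\theta^2$ and $[d,G]=1-P$ we get
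\begin{equation}\label{3.9}
[d,g]=\theta P-\theta g .
\end{equation}
This says that
\begin{equation}\label{3.10}
g^{-1}(d+\theta)g=d+uP .
\end{equation}
Applying $[d,\cdot\,]$ to $\theta=gu$ and using \eqref{3.9} gives also
$[d,u]=-uPu$. So the map $w=u\iota:\cV\to\cE$ satisfies $uP=wp$ and
$dw+wa+wpw=0$. It follows that on $\cE\oplus\cV[-1]$,
\begin{equation}\label{3.11}
\begin{pmatrix}1&w\\0&1\end{pmatrix}
\begin{pmatrix}d&0\\p&-a\end{pmatrix}
\begin{pmatrix}1&-w\\0&1\end{pmatrix}
=\begin{pmatrix}d+wp&0\\p&-(a+pw)\end{pmatrix}.
\end{equation}
The middle matrix on the left has square zero, hence so has the matrix on the
right. In particular $a+pw$ is a flat superconnection on $V$. The two
triangular differentials define isomorphic complexes of sheaves, and
$(\cE,d+wp)\cong(\cE,d+\theta)$ by \eqref{3.10}. Additivity of $\CCS$ therefore
gives
\[
\CCS(\cE,d)-\CCS(\cV,a)=\CCS(\cE,d+\theta)-\CCS(\cV,a+pw).
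\]
By Proposition \ref{finite}, the class \eqref{3.8} is represented by the closed
form $c_j\str[(pw)^{2j-1}]$. By \eqref{3.2}, this form is
$c_j\Str[(wp)^{2j-1}]=\Theta_j(G)$.

If $G$ and $G'$ are finite parametrices, then so is $G_s=(1-s)G+sG'$ for
$0\le s\le1$, since $(1-s)P+sP'$ factors through $\cV\oplus\cV'$. The class of
$\Theta_j(G_s)$ depends continuously on $s$. We have just shown that it stays in
one coset of the countable group $H^{2j-1}(B,\bQ)$, so it is constant.
\end{proof}

\begin{lemma}\label{dense}
Finite parametrices are dense among all parametrices for the distance
\eqref{3.4}.
\end{lemma}

\begin{proof}
We first construct a finite complex $(\cV_0,a_0)$, continuous
$\Omega(B)$-linear chain maps $p_0:\cE\to\cV_0$ and $\iota_0:\cV_0\to\cE$, and an
operator $G_0$, such that
\begin{equation}\label{3.12}
1-\iota_0p_0=[d,G_0].
\end{equation}
A horizontal distribution identifies $\cE$ with the forms on $B$ with values in
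the fiberwise de Rham complex, and then $d=d^Z$ modulo terms raising the degree
in $B$. We use the Hodge theorem in the following form \cite{KS}: since the
cohomology of the fibers has locally constant dimension, the harmonic forms
make up a vector bundle $V_0\cong H(Z,\bC)\otimes\bC^\ell$, and the harmonic
projection $\Pi$ and the Green operator depend smoothly on the point of $B$.
Composing the Green operator with $d^{Z*}$ gives an operator $\Gamma$ with
$[d^Z,\Gamma]=1-\Pi$.

The operator $T=[d,\Gamma]$ commutes with $d$, and equals $1-\Pi$ modulo terms
raising the degree in $B$. Hence $T^r(1-T)^r=0$ for $r=\dim B+1$. Choose a
polynomial $f(x)=1-xf_1(x)$ congruent to $1$ modulo $x^r$ and to $0$ modulo
$(1-x)^r$. Then $P_0=f(T)$ is an idempotent which commutes with $d$ and equals
$\Pi$ modulo terms raising the degree in $B$. Moreover $1-P_0=[d,G_0]$ with
$G_0=\Gamma f_1(T)$. The operator
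\[
J=P_0\Pi+(1-P_0)(1-\Pi)
\]
is unipotent and satisfies $P_0J=J\Pi$. So $J$ maps $\cV_0=\Pi\cE$ isomorphically
onto the subcomplex $P_0\cE$. We obtain \eqref{3.12} by taking
$\iota_0=J|_{\cV_0}$, $p_0=\Pi J^{-1}$ and $a_0=p_0d\iota_0$.

Now let $G$ be a parametrix, and put $K=G_0P$. This operator is smoothing, the
map $p_0P$ has a smooth kernel, and \eqref{3.12} gives
\[
P=\iota_0(p_0P)+[d,K].
\]
The kernel of $K$ extends to a form on $M\times M$. It is therefore a $C^1$-limit
of kernels of operators of degree $-1$ of the form
\[
K'\omega=\sum_\nu\alpha_\nu\wedge\pi_*(\beta_\nu\wedge\omega),
\]
where the sum is finite and the $\alpha_\nu$, $\beta_\nu$ are homogeneous. The
operator $G'=G+K-K'$ is tame, and
\[
P'=1-[d,G']=P-[d,K-K']=\iota_0(p_0P)+[d,K'].
\]
As the kernel of $K'$ approaches that of $K$, the distance \eqref{3.4} tends to
zero, so $G'$ is eventually a parametrix.

To see that it is finite, let $V_1$ be the trivial bundle with basis
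$e_\nu,e'_\nu$ in degrees $\deg\alpha_\nu$ and $\deg\alpha_\nu+1$. Give it the
flat superconnection with $a_1e_\nu=e'_\nu$ and $a_1e'_\nu=0$. Put
\[
\iota_1e_\nu=\alpha_\nu,\quad\iota_1e'_\nu=d\alpha_\nu,\quad
b\,\omega=\sum_\nu e_\nu\,\pi_*(\beta_\nu\wedge\omega),\quad p_1=a_1b+bd .
\]
Then $\iota_1$ and $p_1$ are chain maps, and $p_1$ has a smooth kernel by Stokes'
theorem. Since $\iota_1b=K'$, we have $\iota_1p_1=[d,K']$. Thus $P'$ factors
through $\cV_0\oplus\cV_1$ as required.
\end{proof}

By the two lemmas, for any parametrix $G$ the smooth form $\Theta_j(G)$ is a
uniform limit of closed forms lying in one fixed class, which reduces to
\eqref{3.8}. It has the same integrals as these forms over all smooth cycles,
so it is closed and lies in that class. This proves Theorem \ref{class}. \qed

\subsection{A proof of Theorem \ref{limit}}\label{s3.4}

Substituting the series $u=\sum_k(-\theta G_\eps)^k\theta$ expresses
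$(uP_\eps)^{2j-1}$ as the sum of all words
\begin{equation}\label{3.13}
(-1)^k\,\theta A_1\,\theta A_2\cdots\theta A_m,\qquad m=2j-1+k,
\end{equation}
in which $k$ of the letters $A_r$ equal $G_\eps$ and the others, including $A_m$,
equal $P_\eps$. For given $k$ there are at most $(k+1)^{2j-2}$ words. By
\eqref{3.1} and \eqref{3.6}, each has supertrace at most $C^m\eps^{k-n}$. So the
words with $k>n$ contribute $O(\eps)$ in total, and it suffices to find the
limit of the supertrace of a single word.

Fix a word. Let $q:Q\to M$ be the bundle whose fiber at $x$ consists of the
sequences $(t_r,\xi_r)_{1\le r<m}$ with $\xi_r\in D_x$, where $t_r\in[0,1]$ if
$A_r=G_\eps$, and $t_r=1$ if $A_r=P_\eps$. A point of $Q$ determines a broken
geodesic in the fiber through $x$, with vertices
\[
x_0=x,\qquad x_r=\exp(\eps t_r\eta_r)\quad(1\le r<m).
\]
Here $\eta_r\in T_{x_{r-1}}Z$ is the parallel transport of $\xi_r$ along the part
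already constructed. When $m\eps$ is smaller than the injectivity radii, we
close the path by putting
\[
\eta_m=\eps^{-1}\exp_{x_{m-1}}^{-1}(x_0).
\]
We regard $x_r$ and $\eta_r$ as maps from $Q$ to $M$ and to $TZ$. Compose the
integrals \eqref{3.5} defining $A_1,\dots,A_{m-1}$, apply the result to the
kernel \eqref{3.7} of $A_m$, and restrict to the diagonal. By Fubini's theorem,
\begin{multline}\label{3.14}
\Str[\theta A_1\cdots\theta A_m]\\
=\pm\,\pi_*q_*\Big(\tr[x_0^*\theta\wedge\cdots\wedge x_{m-1}^*\theta]
\wedge\eta_1^*\Phi\wedge\cdots\wedge\eta_m^*\Phi\Big).
\end{multline}
The sign comes from the intervals $[0,1]$. It is independent of $\eps$, and it
is $+$ when $k=0$.

The bundle $Q$ does not depend on $\eps$, and the integrand is supported in a
fixed compact subset of $Q$. All the maps in \eqref{3.14} extend smoothly to
$\eps=0$. For $\eta_m$ this holds because $\exp_{x_{m-1}}^{-1}(x_0)$ is smooth in
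$\eps$ and vanishes at $\eps=0$. At $\eps=0$ we have
\[
x_r=q,\qquad\eta_r=\xi_r\quad(r<m),\qquad\eta_m=-\sum_{r<m}t_r\xi_r .
\]
Hence \eqref{3.14} converges uniformly to
$\pm\pi_*(\tr[\theta^m]\wedge\gamma)$, where
\begin{equation}\label{3.15}
\gamma=q_*\Big(\xi_1^*\Phi\wedge\cdots\wedge\xi_{m-1}^*\Phi\wedge
\big(-\textstyle\sum_{r<m}t_r\xi_r\big)^*\Phi\Big).
\end{equation}
There are three cases.

\smallskip
(i) \emph{$k\ge2$.} Choose $r\ne s$ with $A_r=A_s=G_\eps$, and exchange
$(t_r,\xi_r)$ with $(t_s,\xi_s)$. This preserves the last factor in
\eqref{3.15}. Interchanging the two Thom forms and interchanging the two discs
each give a sign $(-1)^n$, and these cancel. The orientation of the cube
$[0,1]^k$ is reversed. So $\gamma=-\gamma=0$.

\smallskip
(ii) \emph{$k=1$.} Then $m=2j$, and $\tr[\theta^{2j}]=0$ because $\theta$ is odd.

\smallskip
(iii) \emph{$k=0$.} There is exactly one such word, with $m=2j-1$, and the form
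$\gamma$ is closed. The homotopy $-s\sum_{r<m}\xi_r$, $0\le s\le1$, changes
$\gamma$ only by an exact form, since the first $m-1$ factors keep the support
compact. At $s=0$ the integral \eqref{3.15} is the restriction of $\Phi$ to the
zero section. So $\gamma_j=\gamma$ represents $e(TZ)$. (For odd $n$ this class is
zero, so the sign conventions for odd fibers do not affect the result.)

\smallskip
This proves Theorem \ref{limit}. \qed

\subsection{A proof of Theorem \ref{main}}\label{s3.5}

In view of Corollary \ref{relative}, only \eqref{1.3} remains to be proved.

Let $Y\to B$ be a smooth bundle of compact manifolds, possibly with boundary,
with an involution preserving each fiber. The complex cohomology of the fibers
splits into graded flat eigenbundles $H(Y/B)^\pm$. Put
\[
\lambda(Y)=\CCS_j\big(H(Y/B)^+\big)-\CCS_j\big(H(Y/B)^-\big).
\]

\begin{lemma}\label{free}
If the fibers of $Y$ are closed and the involution is free, then $\lambda(Y)=0$.
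\end{lemma}

\begin{proof}
The quotient $\overline Y$ is a smooth bundle over $B$ with closed fiber
$\overline Z$. The double covering defines a flat line bundle $L$ on
$\overline Y$ with holonomy $\pm1$, and
\[
H(Y/B)^+=H(\overline Z,\bC),\qquad H(Y/B)^-=H(\overline Z,L|_{\overline Z}).
\]
As $L\otimes L$ is trivial as a flat bundle, Lemma \ref{adams} gives
$2^j\CCS_j(L)=0$, so $\CCS_j(L)=0$. Now apply Corollary \ref{relative} to $L$.
\end{proof}

Let the involution on $M\times_BM$ exchange the factors. For small $\delta>0$ the
set
\[
U=\{(\exp\xi,\exp(-\xi)):\ \xi\in TZ,\ |\xi|\le\delta\}
\]
is an invariant tubular neighborhood of the diagonal. Let $S$ be its fiberwise
boundary and $W$ the closure of its complement. Form the double $W\cup_SW$ using
the collar coordinate $|\xi|$, and let the involution act on each half. Both $S$
and $W\cup_SW$ are bundles of closed manifolds with a free involution. By Lemma
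\ref{free} and the Mayer--Vietoris sequence, which is an equivariant exact
sequence of flat bundles,
\[
\lambda(S)=0,\qquad 2\lambda(W)-\lambda(S)=\lambda(W\cup_SW)=0 .
\]
Hence $\lambda(W)=0$. Since $U$ retracts fiberwise and equivariantly onto the
diagonal, where the involution is trivial, Mayer--Vietoris gives
\begin{equation}\label{3.16}
\lambda(M\times_BM)=\lambda(U)+\lambda(W)-\lambda(S)=\CCS_j(H(Z,\bC)).
\end{equation}
On the other hand, the K\"unneth formula identifies the fiberwise cohomology of
$M\times_BM$ with $H(Z,\bC)\otimes H(Z,\bC)$, with the involution of Section
\ref{s2.3}. By Lemma \ref{adams},
\begin{equation}\label{3.17}
\lambda(M\times_BM)=2^j\CCS_j(H(Z,\bC)).
\end{equation}
Comparing \eqref{3.16} and \eqref{3.17}, we find
\[
(2^j-1)\CCS_j(H(Z,\bC))=0\qquad(j\ge1).
\]
This proves \eqref{1.3}, and together with \eqref{1.4} it proves \eqref{1.2}.
\qed

\begin{thebibliography}{DWW}

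\bibitem[A]{A} M. F. Atiyah, Power operations in $K$-theory,
\emph{Quart. J. Math. Oxford} (2) 17 (1966), 165--193.

\bibitem[AH]{AH} M. F. Atiyah and F. Hirzebruch, Vector bundles and homogeneous
spaces, \emph{Proc. Sympos. Pure Math.} III, Amer. Math. Soc., 1961, 7--38.

\bibitem[BGV]{BGV} N. Berline, E. Getzler and M. Vergne,
\emph{Heat Kernels and Dirac Operators}, Springer, 1992.

\bibitem[B]{B} J.-M. Bismut, Eta invariants, differential characters and flat
vector bundles, with an appendix by K. Corlette and H. Esnault,
\emph{Chinese Ann. Math. Ser. B} 26 (2005), 15--44.

\bibitem[BL]{BL} J.-M. Bismut and J. Lott, Flat vector bundles, direct images
and higher real analytic torsion, \emph{J. Amer. Math. Soc.} 8 (1995),
291--363.

\bibitem[CS]{CS} J. Cheeger and J. Simons, Differential characters and
geometric invariants, \emph{Lecture Notes in Math.} 1167, Springer, 1985,
50--80.

\bibitem[Co]{Co} A. Connes, \emph{Noncommutative Geometry}, Academic Press,
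1994.

\bibitem[Cr]{Cr} M. Crainic, On the perturbation lemma, and deformations,
arXiv:math/0403266.

\bibitem[dR]{dR} G. de Rham, \emph{Vari\'et\'es diff\'erentiables}, Hermann, 1955.

\bibitem[DWW]{DWW} W. Dwyer, M. Weiss and B. Williams, A parametrized index
theorem for the algebraic $K$-theory Euler class, \emph{Acta Math.} 190 (2003),
1--104.

\bibitem[H1]{H1} M.-H. Ho, Local index theory and the
Riemann--Roch--Grothendieck theorem for complex flat vector bundles,
arXiv:1608.00324.

\bibitem[H2]{H2} M.-H. Ho, Local index theory and the
Riemann--Roch--Grothendieck theorem for complex flat vector bundles II,
arXiv:2310.06616.

\bibitem[KS]{KS} K. Kodaira and D. C. Spencer, On deformations of complex
analytic structures III, \emph{Ann. of Math.} 71 (1960), 43--76.

\bibitem[K]{K} M. Kontsevich, Feynman diagrams and low-dimensional topology,
\emph{First European Congress of Mathematics}, Vol. II, Birkh\"auser, 1994,
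97--121.

\bibitem[MZ]{MZ} X. Ma and W. Zhang, Eta-invariants, torsion forms and flat
vector bundles, \emph{Math. Ann.} 340 (2008), 569--624; arXiv:math/0405599.

\bibitem[NS]{NS} F. Naef and R. Stoll, A rational model for the fiberwise THH
transfer II: $A_\infty$-algebras, arXiv:2604.24709.

\bibitem[N]{N} M. V. Nori, The Hirzebruch--Riemann--Roch theorem,
\emph{Michigan Math. J.} 48 (2000), 473--482.

\bibitem[Q]{Q} D. Quillen, Superconnections and the Chern character,
\emph{Topology} 24 (1985), 89--95.

\bibitem[RS1]{RS1} G. Raptis and W. Steimle, On the map of B\"okstedt--Madsen
from the cobordism category to $A$-theory, arXiv:1110.3196.

\bibitem[RS2]{RS2} G. Raptis and W. Steimle, Parametrized cobordism categories
and the Dwyer--Weiss--Williams index theorem, arXiv:1606.07925.

\bibitem[TT]{TT} D. Toledo and Y. L. L. Tong, A parametrix for $\bar\partial$ and
Riemann--Roch in \v{C}ech theory, \emph{Topology} 15 (1976), 273--301.

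\end{thebibliography}

\end{document}
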